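\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniform $(2,k)$-generation in dimension 4\\ through the exterior square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pellegrini, Tamburini Bellani and Vsemirnov
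on uniform $(2,k)$-generators of $\SL_4(q)$, $\Sp_4(q)$, $\SU_4(q^2)$ and their
projective images. On the exterior square of the natural module, most of the exceptional
maximal subgroups act through Weyl groups. This allows us to exclude them by
inspecting one cubic polynomial.
\end{abstract}

\section{Introduction}

A group is called $(2,k)$-generated when an involution and an element of order $k$
generate it. The value $k=2$ gives only dihedral groups, so $k\ge3$ throughout.
Pellegrini, Tamburini Bellani and Vsemirnov \cite{PTV} found one pair of matrices
which, for suitable values of its parameters, generates each of
$\SL_4(q)$, $\Sp_4(q)$ ($q$ odd) and $\SU_4(q^2)$, with a few small exceptions.
Our purpose is a simpler proof of their positive results \cite[Section 11]{PTV},
with the same generators and no additional hypothesis.

Let $\F$ be an algebraically closed field of characteristic $p>0$ and let $q$ be a power of $p$.
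Either $k$ is prime to $p$ and $\epsilon\in\F$ has order $k$; or $k=p$ and
$\epsilon=1$; or $k=2p$ and $\epsilon=-1$. With $s=\epsilon+\epsilon^{-1}$, the generators are
\begin{equation}\label{gens}
x=\begin{pmatrix}0&0&1&0\\0&0&0&1\\d&0&0&0\\0&d&0&0\end{pmatrix},\quad d=\pm1,\qquad
y=\begin{pmatrix}1&0&0&r_2\\0&1&0&r_4\\0&0&0&-1\\0&0&1&s\end{pmatrix},\quad r_4\ne0.
\end{equation}
We write $H=\langle x,y\rangle$ and $z=xy$. Outside the exceptional values listed in
Theorems \ref{sl}, \ref{sp} and \ref{su}:
\begin{itemize}
\item $H=\SL_4(q)$ when $r_2=0$, $r_4\in\F_q$ and $\F_p[s,r_4^2]=\F_q$;
\item $H=\Sp_4(q)$ when $p$ is odd, $d=-1$, $r_2=-r_4\in\F_q$ and $\F_p[s,r_4^2]=\F_q$;
\item $H=\SU_4(q^2)$ when $s\in\F_q$, $r_2=dr_4^q$, $r_4\in\F_{q^2}$ and $\F_p[r_4^2]=\F_{q^2}$.
\end{itemize}
Hence, whenever $k$ divides $q-1$ or $q+1$, or $k\in\{p,2p\}$, the groups
$$\PSL_4(q)\ \ (q>2),\qquad \PSp_4(q)\ \ (q\text{ odd},\ k\ne p),\qquad \PSU_4(q^2)\ \ (q>3)$$
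are $(2,k)$-generated. The negative results of \cite[Section 6]{PTV} are neither used nor
reproved here.

Like \cite{PTV}, we take the list of maximal subgroups as known and show that none of them
contains $H$. The hard cases are Aschbacher's classes $\mathcal C_6$ and $\mathcal S$.
In \cite{PTV} they are treated through the conjugation action on $4\times4$ matrices,
equations in the entries of powers of $z$, and group presentations. We pass
instead to the exterior square. There the groups in $\mathcal C_6$ become groups of signed
permutations, and the groups in $\mathcal S$ other than $\PSL_2(q)$ and $\PSL_3(4)$ act,
up to sign, through Weyl groups of types $A_5$, $A_6$ and $E_6$
(Section \ref{max}). The eigenvalues of $z$ on this module are determined by the cubic resolvent
$$P(u)=(u-s)(u^2-4)+d\,(r_2^2+u\,r_2r_4+r_4^2)$$
of its characteristic polynomial (Section \ref{shapes}).
Our hypotheses will give $P(s)\ne0$ and $P(-2)\ne0$, and very few elements of a Weyl group are
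compatible with this. The two sporadic families of exceptions turn out to be a $7$-cycle in
$W(A_6)$ and an element of order $9$ in $W(E_6)$ (Section \ref{exc}).

The remaining classes are dealt with in Sections \ref{irr} and \ref{forms}.
The invariant form comes from three linear equations in four unknowns, so that Scott's
formula and rigidity are not needed. Section \ref{results} collects the results.

For $k=3$, the groups $\PSL_4(q)$ had been studied earlier in \cite{TV,MT} and the groups
$\PSp_4(q)$ in \cite{CD}; the exceptions $\PSp_4(2^a)$ and $\PSp_4(3^a)$ are due to Liebeck and
Shalev \cite{LS}. For general $k$ we know of no proof other than \cite{PTV}.
Besides the generators, we borrow from that paper the use of $\Tr(z)$
against imprimitive, subfield and classical subgroups.
The passage from dimension $4$ to dimension $6$ is the classical Klein correspondence.
Over $\mathbb C$, pairs with the eigenvalue multiplicities of \eqref{gens} are Goursat's
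rigid systems of type II. For these, an irreducibility criterion analogous to
Lemma \ref{irreducible}, and finite examples matching the two exceptions, appear in
Radchenko and Rodriguez Villegas \cite{RV}.

No step below depends on a computer calculation.

\section{Maximal subgroups and their exterior squares}\label{max}

Put $V=\F^4$. The words reducible and imprimitive always refer to $V$, and a bar denotes
the projective image. Let $G$ be $\SL_4(q)$, $\SU_4(q^2)$, or $\Sp_4(q)$ with $q$ odd.
Let $L$ be $\F_{q^2}$ in the unitary case and $\F_q$ otherwise.
We quote the following from \cite[Tables 8.8--8.13]{BHR}.

\begin{theorem}\label{list}
Every maximal subgroup $M$ of $G$ is of one of the following types.
\begin{itemize}
\item[\rm(a)] $M$ is reducible or imprimitive.
\item[\rm(b)] $M$ is conjugate in $\GL_4(\F)$ to a subgroup of $\F^*\GL_4(L_0)$, where
$L_0$ is a proper subfield of $L$.
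\item[\rm(c)] $G=\SL_4(q)$ and $M$ preserves, up to scalars, a non-degenerate bilinear or
hermitian form.
\item[\rm(d)] $M\in\mathcal C_6$: the prime $p$ is odd and $M$ normalizes an irreducible
group $N$ isomorphic to $4\circ2^{1+4}$ or $2_-^{1+4}$.
\item[\rm(e)] $M\in\mathcal S$: the group $M$ is irreducible and appears in Table \ref{tab}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
$\bar M$&$G$&Necessary conditions\\ \hline
$\Alt(7)$&$\SL_4(p)$&$p\equiv1,2,4\pmod 7$\\
&$\SU_4(p^2)$&$p\equiv3,5,6\pmod 7$\\
&$\Sp_4(7)$&\\
$\PSp_4(3)$&$\SL_4(p)$&$p\equiv1\pmod 6$\\
&$\SU_4(p^2)$&$p\equiv5\pmod 6$\\
$\Alt(6)$, $\Sym(6)$&$\Sp_4(p)$&$p\ge5$\\ \hline
$\PSL_2(q)$&$\Sp_4(q)$&$p\ge5$\\
$\PSL_3(4)$&$\SU_4(9)$&
\end{tabular}
\caption{The class $\mathcal S$.}\label{tab}
\end{table}

In the upper part of the table $M$ is, up to scalars, the reduction modulo $p$ of an
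irreducible subgroup $2.\bar M$ of $\SL_4(\mathbb C)$, which is symplectic for $\Alt(6)$ and
$\Sym(6)$. When $\bar M=\PSL_2(q)$, the group $M$ is the image of $\SL_2(q)$ acting on
binary cubic forms.

The group $\SL_4(\F)$ preserves the non-degenerate symmetric form
$\Lambda^2V\times\Lambda^2V\to\Lambda^4V\cong\F$. Its scalars act on $\Lambda^2V$ as $\pm1$, and no
other element acts as a scalar. If $\bar g$ lies in a symmetric group, we write
$\pi_g(t)$ for the characteristic polynomial of its permutation matrix. Thus $\pi_g$ is the
product of the polynomials $t^m-1$, where $m$ runs over the cycle lengths.

\begin{lemma}\label{weyl}
Let $M$ be as in Theorem \ref{list} and let $g\in M$.
\begin{itemize}
\item[\rm(i)] If $M\in\mathcal C_6$, then $\Lambda^2M$ consists of signed permutation matrices
with respect to a suitable basis.
\item[\rm(ii)] If $\bar M=\Alt(7)$, then one of $\pm\Lambda^2g$ has characteristic polynomial
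$\pi_g(t)/(t-1)$.
\item[\rm(iii)] If $\bar M$ is $\Alt(6)$ or $\Sym(6)$, suitably identified, then
$\sgn(\bar g)\Lambda^2g$ has characteristic polynomial $(t-\sgn(\bar g))\,\pi_g(t)/(t-1)$.
\item[\rm(iv)] If $\bar M=\PSp_4(3)$, identified with the rotation subgroup of $W(E_6)$, then
one of $\pm\Lambda^2g$ has the characteristic polynomial of $\bar g$ in the reflection
representation, reduced modulo $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $\F^*N$ is normalized by $M$ and equals $\F^*E$, where $E=Q_8\circ Q_8$ acts on
$V=A\otimes B$ with $\dim A=\dim B=2$. We have
$\Lambda^2V=(S^2A\otimes\Lambda^2B)\oplus(\Lambda^2A\otimes S^2B)$, and $Q_8$ acts on $S^2A$ by its
three non-trivial linear characters. So $E$ acts on $\Lambda^2V$ by six distinct characters
with values $\pm1$. The six eigenlines are mutually orthogonal and are permuted by $M$.
Choose a vector of norm $1$ on each.

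(ii)--(iv) We may replace $M$ by the complex group $2.\bar M$. Its exterior square is a
faithful self-dual representation of $\bar M$ of degree $6$ and determinant $1$. By
\cite{Atlas}, the non-linear irreducible representations of degree at most $6$ are as follows.
For $\Alt(7)$ there is only the deleted permutation representation. For $\PSp_4(3)$ there are
the reflection representation and two of degree $5$ which are not self-dual. This gives (ii) and (iv).
For $\Alt(6)$ and $\Sym(6)$ there is only the deleted permutation representation, up to
automorphisms and tensoring with the sign. Here the remaining constituent is trivial, because
$M$ is symplectic, and the determinant then forces the twist by the sign.
\end{proof}

We also need the five classes of $W(E_6)$ without eigenvalue $1$ \cite{Carter}.
In terms of the cyclotomic polynomials $\Phi_n$, their characteristic polynomials are
\begin{equation}\label{E6}
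\Phi_9,\qquad \Phi_3\Phi_{12},\qquad \Phi_3\Phi_6^2,\qquad \Phi_3^3,\qquad \Phi_2^2\Phi_3\Phi_6 .
\end{equation}

\section{Shapes of the generators and the cubic resolvent}\label{shapes}

Call a pair $x,y\in\SL_4(\F)$ \emph{admissible} if $x^2=dI$ and $y$ has similarity invariants
$t-1$ and $(t-1)(t^2-st+1)$. Then $y$ and $\bar y$ have order $k$, the fixed space of $y$ has
dimension $2$, and any other eigenspace of $y$ has dimension $1$. We keep the notation
$H=\langle x,y\rangle$ and $z=xy$ for such pairs. The extra generality is needed only for $\SU_4(9)$.

\begin{lemma}\label{cyclic}
The pair \eqref{gens} is admissible. The matrix $z$ is cyclic, with characteristic polynomial
\begin{equation}\label{chi}
\chi(t)=t^4-dr_4t^3-dst^2-r_2t+1,
\end{equation}
and $\bar z$ has order at least $5$.
\end{lemma}

\begin{proof}
We have $ye_3=e_4$, and $(y^2-sy+1)e_3=r_2e_1+r_4e_2$ is fixed by $y$. Hence
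$V=\langle e_1\rangle\oplus\langle e_3,ye_3,y^2e_3\rangle$, which gives the similarity invariants.
Put $v_i=z^ie_1$. Then
\begin{equation}\label{basis}
v_0=e_1,\quad v_1=de_3,\quad v_2=de_2,\quad v_3=e_4,\qquad v_4=dr_4v_3+dsv_2+r_2v_1-v_0 .
\end{equation}
So $\chi$ is the minimal polynomial of $z$. It divides no polynomial $t^n-c$ with $n\le4$,
because $r_4\ne0$.
\end{proof}

Set $\hat z=-d\,\Lambda^2z$. If $\lambda_1,\dots,\lambda_4$ are the eigenvalues of $z$, those of
$\hat z$ form three inverse pairs such as $-d\lambda_1\lambda_2$, $-d\lambda_3\lambda_4$. Thus
$$\det(t-\hat z)=t^3P(t+t^{-1}),$$
where $P$ is the monic cubic whose roots are $-d(\lambda_1\lambda_2+\lambda_3\lambda_4)$ and the two
analogous expressions. Recall that the resolvent of $t^4-at^3+bt^2-ct+1$, with roots
$\lambda_1\lambda_2+\lambda_3\lambda_4$ and so on, is $u^3-bu^2+(ac-4)u-(a^2+c^2-4b)$.
From \eqref{chi} we obtain
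\begin{equation}\label{P}
P(u)=u^3-su^2+(dr_2r_4-4)u+d(r_2^2+r_4^2)+4s,
\end{equation}
which is the polynomial of the Introduction. In particular
\begin{equation}\label{values}
\Tr(\hat z)=s,\qquad P(\pm2)=d(r_2\pm r_4)^2,\qquad P(s)=d(r_2+\epsilon r_4)(r_2+\epsilon^{-1}r_4).
\end{equation}

\section{Conditions under which $H$ is reducible or imprimitive}\label{irr}

\begin{lemma}\label{irreducible}
Let $x,y$ be admissible. If $H$ is reducible, then either $z$ has an eigenvalue
$\pm\sqrt d$, or two of the four eigenvalues of $z$ have product $-d\epsilon$.
\end{lemma}

\begin{proof}
Let $0<W<V$ be invariant and suppose that $z$ has no eigenvalue $\pm\sqrt d$.
Let $X$ be $W$ or $V/W$. No non-zero vector of $X$ fixed by $y$ is an eigenvector of $x$.
As $x^2=dI$, some eigenspace of $x$ on $X$ has dimension at least $\frac12\dim X$.
So the fixed space of $y$ on $X$ has dimension at most $\lfloor\frac12\dim X\rfloor$.
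These two fixed spaces have total dimension at least $2$. Therefore $\dim W=2$ and $y$ has the eigenvalue $1$
on both $W$ and $V/W$. Its determinants on them are then $\epsilon$ and $\epsilon^{-1}$, in some order.
On neither of them is $x$ scalar, so $x$ has determinant $-d$ on both.
Thus $z$ has determinant $-d\epsilon$ on one of them.
\end{proof}

\begin{lemma}\label{primitive}
Let $x,y$ be admissible, with $H$ irreducible and $\Tr(z)\ne0$. If $H$ is imprimitive, then
$k=3$ and the characteristic polynomial of $z$ has no term in $t^2$.
\end{lemma}

\begin{proof}
Suppose that $H$ permutes the summands of $V=V_1\oplus V_2$. Since $\Tr(z)\ne0$, the element $z$
fixes both, so $y$ must interchange them. Then the projection onto $V_1$ embeds the
fixed space of $y$ in that of $y^2$. Hence $y^2$ is trivial on $V_1$ and on $V_2=yV_1$, against $k\ge3$.

So $H$ permutes four independent lines primitively, and induces $\Alt(4)$ or $\Sym(4)$. These groups
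are not dihedral, and $H=\langle x,y\rangle=\langle x,z\rangle$. So $y$ and $z$ both induce permutations of order
at least $3$. Each cycle contributes at most $1$ to the dimension of the fixed space of $y$.
Hence $y$ induces a $3$-cycle and both its cycles contribute, which gives $y^3=I$. As $\Tr(z)\ne0$,
the element $z$ fixes a line. So it induces a $3$-cycle too, and its characteristic polynomial has the form
$(t-\lambda)(t^3-\mu)$.
\end{proof}

\begin{corollary}\label{prim}
Let $x,y$ be as in \eqref{gens}. Then $H$ is irreducible and primitive provided that
\begin{equation}\label{star}
r_2+r_4\ne\pm(2-s)\sqrt d\qquad\text{and}\qquad r_2\ne-\epsilon^{\pm1}r_4 .
\end{equation}
\end{corollary}

\begin{proof}
If $\delta^2=d$, then $\chi(\delta)=2-s-\delta(r_2+r_4)\ne0$. By \eqref{values} we have $P(s)\ne0$, so
$\epsilon$ is not an eigenvalue of $\hat z$. Thus Lemma \ref{irreducible} gives irreducibility.
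Finally $\Tr(z)=dr_4\ne0$, and for $k=3$ the coefficient of $t^2$ in $\chi$ is $d\ne0$.
\end{proof}

\section{Invariant forms and field of definition}\label{forms}

\begin{lemma}\label{form}
Let $x,y$ be as in \eqref{gens}, with $s\in\F_q$ and $H$ irreducible.
\begin{itemize}
\item[\rm(i)] If $r_4\in\F_{q^2}$ and $r_2=dr_4^q$, then $H\le\SU_4(q^2)$.
\item[\rm(ii)] If $p$ is odd, $d=-1$ and $r_2=-r_4\in\F_q$, then $H\le\Sp_4(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be the map $\alpha\mapsto\alpha^q$ of $L$; it is the identity in case (ii).
In both cases $r_2=dr_4^\sigma$. By \eqref{chi}, the cyclic matrices $z^\sigma$ and $(z^{-1})^T$ have the
same characteristic polynomial, so they are similar. Hence the solutions $J$ of $z^TJz^\sigma=J$
form an $L$-space whose dimension is that of the centralizer of $z$, namely $4$.

Let $f(v,w)=v^TJw^\sigma$ be one of these $z$-invariant forms. In the basis \eqref{basis}, the value
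$f(v_i,v_j)=h(j-i)$ depends only on $j-i$. Moreover
$$xv_0=v_1,\qquad xv_1=dv_0,\qquad xv_2=v_3,\qquad xv_3=dv_2 .$$
So $f(xv_i,xv_j)=f(v_i,v_j)$ holds automatically for $i\equiv j\pmod 2$, and the other cases amount to
\begin{equation}\label{three}
h(1)=d\,h(-1),\qquad h(3)=d\,h(1),\qquad h(-3)=d\,h(-1).
\end{equation}
These are three linear conditions on a space of dimension $4$, so $H$ preserves a form $f\ne0$.
By irreducibility and Schur's lemma, $f$ is non-degenerate and unique up to a scalar.
In particular $f(w,v)^\sigma=c\,f(v,w)$, with $cc^\sigma=1$.

In case (i), a multiple of $f$ is hermitian by Hilbert's Theorem 90. In case (ii) we have $c=\pm1$.
If $c=1$, then \eqref{three} gives $h(\pm1)=h(\pm3)=0$. The orthogonal complement of the fixed space
$\langle e_1,e_2\rangle$ of $y$ is then $\langle e_3,e_4\rangle$. But this space is not $y$-invariant, since
$r_4\ne0$. So $f$ is alternating.
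\end{proof}

\begin{lemma}\label{field}
Let $x,y$ be admissible.
\begin{itemize}
\item[\rm(i)] If $H$ is conjugate to a subgroup of $\F^*\GL_4(L_0)$, where $L_0$ is a finite field,
then $s$ and $\Tr(z)^2$ lie in $L_0$.
\item[\rm(ii)] If $H\le\SL_4(q)$ preserves a non-degenerate bilinear or hermitian form up to scalars,
and $\Tr(z^{-1})=0$, then $\Tr(z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) let $\tau$ be the map $\alpha\mapsto\alpha^{|L_0|}$ and put $g^*=g^\tau$. In (ii) let $\tau$ be the
field automorphism attached to the form and put $g^*=((g^\tau)^{-1})^T$. In both cases the pair
$(x^*,y^*)$ is conjugate to $(\lambda x,\mu y)$ for some scalars $\lambda,\mu$. As $y^*$ has a fixed space
of dimension $2$, we get $\mu=1$. As $(x^*)^2=dI$, we get $\lambda=\pm1$. Hence $\Tr(y^*)=\Tr(y)=2+s$ and
$\Tr(z^*)=\pm\Tr(z)$, and both claims follow.
\end{proof}

\section{Conditions under which $H\le M\in\mathcal C_6\cup\mathcal S$}\label{exc}

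In this section $M$ is a maximal subgroup of $G$ of type (d) or (e). The value $k=6$, which means that
$s=1$ and $p$ is odd, can be treated by looking at $y$ alone.

\begin{lemma}\label{six}
Let $x,y$ be admissible, with $k=6$. Suppose that $M\in\mathcal C_6$, or that $\bar M$ is one of
$\Alt(6)$, $\Sym(6)$, $\Alt(7)$, $\PSL_3(4)$. Then $y\notin M$.
\end{lemma}

\begin{proof}
Here $y$ is similar to $I_2\oplus S$, where $S$ is the companion matrix of $t^2-t+1$. So $\Lambda^2y$ is
similar to $I_2\oplus S\oplus S$, of order $6$ and with minimal polynomial $t^3-2t^2+2t-1$.
A signed permutation matrix of order $6$ has a cycle of length $3$ or $6$, so its minimal polynomial is
divisible by $t^3\pm1$ or $t^6\pm1$. This excludes $\mathcal C_6$. The group $\PSL_3(4)$ has no element of
order $6$.

Suppose that $y\in M$ in one of the other cases. If $p\ge5$, then by Lemma \ref{weyl} one of
$\pm\epsilon$ is a double root of $\pi_y$. So $\bar y$ has two cycles of length divisible by $3$. On at most
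seven points this forces $\bar y$ to have order $3$, a contradiction. If $p=3$, then $\bar M=\Alt(7)$, and
$y^2$ is a transvection whose image is a $3$-cycle. Now $\Alt(7)$ is generated by three $3$-cycles,
whereas three transvections of $V$ have a common fixed vector. So $M$ is reducible, again a contradiction.
\end{proof}

For the rest of the section, $x,y$ are as in \eqref{gens}, condition \eqref{star} holds, and $r_2\ne r_4$.
We shall use the following three facts.
\begin{itemize}
\item[(A)] $\hat z$ has no eigenvalue $-1$, since $P(-2)\ne0$ by \eqref{values}.
\item[(B)] $P$ has no factor $u^2-c$. Otherwise its third root would be $s$, by \eqref{P}, whereas $P(s)\ne0$.
\item[(C)] $\bar z$ has order at least $5$, so neither $\hat z^3$ nor $\hat z^4$ is scalar.
\end{itemize}

\begin{lemma}\label{C6}
$H$ is not contained in any $M\in\mathcal C_6$.
\end{lemma}

\begin{proof}
Otherwise $\hat z$ is a signed permutation matrix, by Lemma \ref{weyl}(i). By (A), a cycle of length $m$
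contributes $t^m-1$ to its characteristic polynomial if $m$ is odd, and $t^m+1$ if $m$ is even.
By (C), the cycle lengths are neither all in $\{1,3\}$ nor all in $\{1,2\}$. The types $(6)$, $(4,2)$ and
$(4,1,1)$ give $P$ the factor $u^2-3$ or $u^2-2$, against (B). The types $(5,1)$ and $(3,2,1)$ give
$s=\Tr(\hat z)=1$, against Lemma \ref{six}.
\end{proof}

\begin{lemma}\label{A7}
If $H\le M$ with $\bar M=\Alt(7)$, then $p$ is odd and
$$s=-1,\qquad dr_2r_4=2,\qquad d(r_2+r_4)^2=7 .$$
\end{lemma}

\begin{proof}
One of $\pm\hat z$ has characteristic polynomial $\pi_z(t)/(t-1)$. Suppose that $-\hat z$ does, as is always
the case for $p=2$. By (A), the permutation $\bar z$ has only one cycle, so $P=u^3-u^2-2u+1$. Then $s=1$ and
$d(r_2+r_4)^2=P(2)=1=(2-s)^2$, against \eqref{star}.

So $p$ is odd and the sign is $+$. By (A), all cycles of $\bar z$ have odd length, and by (C) it is a
$5$-cycle or a $7$-cycle. A $5$-cycle gives $s=1$, against Lemma \ref{six}. A $7$-cycle gives
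$P=u^3+u^2-2u-1$, and the claim follows from \eqref{P} and \eqref{values}.
\end{proof}

\begin{lemma}\label{U42}
If $r_2\ne-r_4$ and $H\le M$ with $\bar M=\PSp_4(3)$, then
$$s=0,\qquad dr_2r_4=1,\qquad r_2^2+r_4^2=\pm1 .$$
\end{lemma}

\begin{proof}
Now $P(2)\ne0$ as well, so neither $1$ nor $-1$ is an eigenvalue of $\hat z$. By Lemma \ref{weyl}(iv), the
element $\bar z\in W(E_6)$ has one of the first four polynomials in \eqref{E6}. Whatever the sign,
$\Phi_3\Phi_{12}$ and $\Phi_3\Phi_6^2$ give $P$ the factors $u^2-3$ and $u^2-1$ respectively, against (B).
By (C), $\Phi_3^3$ does not occur. There remains $\Phi_9$, which gives $P=u^3-3u\pm1$. Compare with \eqref{P}.
\end{proof}

\begin{lemma}\label{symp}
Let $G=\Sp_4(q)$, $d=-1$ and $r_2=-r_4$. If $H\le M\in\mathcal S$, then $s=-1$ and $r_4^4=-3$.
\end{lemma}

\begin{proof}
Note that $\hat z=\Lambda^2z$. If $\bar M=\Alt(7)$, then $p=7$, and Lemma \ref{A7} gives $s=-1$ and
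$r_4^2=2$. Thus $r_4^4=4=-3$.

Let $\bar M$ be $\Alt(6)$ or $\Sym(6)$, and apply Lemma \ref{weyl}(iii). If $\bar z$ is even, it is a $5$-cycle by
(A) and (C). Then $s=1$, against Lemma \ref{six}. If $\bar z$ is odd, it is a $6$-cycle by (A). Then
$P=(u-2)(u^2-1)$, against (B).

Let $\bar M=\PSL_2(q)$. Every element of $M$ has eigenvalues of the form $\eta^{\pm1},\eta^{\pm3}$, and
is either diagonalizable or a single Jordan block, since $p\ge5$. The fixed space of $y$ has dimension $2$,
so $k=3$ and $s=-1$. Likewise $\hat z$ has eigenvalues $1,1,\eta^{\pm2},\eta^{\pm4}$ for some $\eta$.
So $P$ has roots $2$, $\theta$ and $\theta^2-2$, where $\theta=\eta^2+\eta^{-2}$. Their sum is $s$, whence
$\theta^2+\theta+1=0$. Finally $-4r_4^2=P(-2)=-4\theta^2(\theta+2)$, so $r_4^2=2\theta^2+1$ and $r_4^4=-3$.
\end{proof}

\section{Positive results}\label{results}

Let $x,y$ be as in \eqref{gens} and let $H\le G$. Corollary \ref{prim}, Lemma \ref{field}(i) and
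Lemma \ref{C6} show that
\begin{equation}\label{red}
\parbox{0.82\textwidth}{if \eqref{star} holds, $r_2\ne r_4$ and $\F_p[s,r_4^2]=L$, then every maximal
subgroup of $G$ containing $H$ is of type (c) or (e).}
\end{equation}
We say that $k\ge3$ is \emph{allowed} for $q$ if $k$ divides $q-1$ or $q+1$, or if $k\in\{p,2p\}$.
In that case $s\in\F_q$. The images $\bar x$ and $\bar y$ have orders $2$ and $k$, and $x$ itself is an
involution when $d=1$. If $\gamma$ generates $\F_q^*$, then $\F_p[\gamma^2]=\F_q$, because $\gamma^2$ has order at least
$(q-1)/2>\sqrt q-1$.

\begin{theorem}\label{sl}
Let $r_2=0$ and $r_4\in\F_q^*$, with $\F_p[s,r_4^2]=\F_q$ and $r_4\ne\pm(s-2)\sqrt d$. Then $H=\SL_4(q)$.

Consequently $\SL_4(q)$ for $q>3$, and $\PSL_4(q)$ for $q>2$, are $(2,k)$-generated for every allowed $k$.
Also $\SL_4(2)$ is $(2,4)$-generated, and $\SL_4(3)$ is both $(2,3)$-generated and $(2,6)$-generated.
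\end{theorem}

\begin{proof}
The hypotheses of \eqref{red} hold. Since $\Tr(z^{-1})=r_2=0$ and $\Tr(z)\ne0$, Lemma \ref{field}(ii)
excludes type (c). Since $r_2r_4=0$, Lemmas \ref{A7} and \ref{U42} exclude type (e). So $H=\SL_4(q)$.

It remains to choose $r_4$. Only the value $r_4^2=d(s-2)^2$ must be avoided. For $q>3$ take $d=1$.
The field $\F_q$ has two distinct non-zero squares, each of which generates it over $\F_p$: they are
$1,4$ if $q=p$, and $\gamma^2,\gamma^{2p}$ otherwise. One of them will do. For $q\le3$ take $r_4=1$, with $d=1$ if
$(q,k)$ is $(2,4)$ or $(3,3)$, and $d=-1$ if it is $(3,4)$ or $(3,6)$. Lastly, if $x,y$ is a
$(2,3)$-generating pair of $\SL_4(3)$, then $x,-y$ is a $(2,6)$-generating pair, as $(-y)^4=y$.
\end{proof}

\begin{theorem}\label{sp}
Let $p$ be odd, $k\ne p$, $d=-1$ and $r_2=-r_4\in\F_q^*$, with $\F_p[s,r_4^2]=\F_q$. If $k=3$, assume also that
$r_4^4\ne-3$. Then $H=\Sp_4(q)$.

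Consequently $\PSp_4(q)$, $q$ odd, is $(2,k)$-generated for every allowed $k\ne p$.
\end{theorem}

\begin{proof}
Condition \eqref{star} holds because $\epsilon\ne1$. So $H\le\Sp_4(q)$ by Corollary \ref{prim} and
Lemma \ref{form}(ii). Equality follows from \eqref{red} and Lemma \ref{symp}.

For the last claim take $r_4=1$ if $q=p$, and $r_4=\gamma$ otherwise. In the first case $r_4^4=1\ne-3$.
In the second case, if $k=3$, then $p\ge5$ and $\gamma^4$ has order at least $(q-1)/4>p-1$, so
$\gamma^4\notin\F_p$.
\end{proof}

\begin{theorem}\label{su}
Let $q\ne3$, $s\in\F_q$, $r_4\in\F_{q^2}$ and $r_2=dr_4^q$, with $\F_p[r_4^2]=\F_{q^2}$. Assume that:
\begin{itemize}
\item[\rm(i)] $r_4^{q-1}\ne-d\epsilon^{\pm1}$;
\item[\rm(ii)] $r_4+dr_4^q\ne\pm(2-s)\sqrt d$;
\item[\rm(iii)] if $q=p\equiv3,5,6\pmod7$ and $s=-1$, then $\bigl(r_4^{q+1},\,d(r_2+r_4)^2\bigr)\ne(2,7)$;
\item[\rm(iv)] if $q=p\equiv5\pmod6$ and $s=0$, then $\bigl(r_4^{q+1},\,r_2^2+r_4^2\bigr)\ne(1,\pm1)$.
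\end{itemize}
Then $H=\SU_4(q^2)$.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are \eqref{star}, so $H\le\SU_4(q^2)$ by Corollary \ref{prim} and Lemma \ref{form}(i).
As $r_4^2\notin\F_q$, we have $r_2\ne\pm r_4$. By \eqref{red} and Table \ref{tab}, a maximal subgroup $M$
containing $H$ has $\bar M=\Alt(7)$ or $\PSp_4(3)$, with $q$ as in (iii) or (iv) respectively.
Since $dr_2r_4=r_4^{q+1}$, this contradicts Lemma \ref{A7} or Lemma \ref{U42}.
\end{proof}

\begin{remark}
Every pair excluded by (iii) or (iv) is also excluded in \cite{PTV}. Indeed, let $i^2=-1$. If $dr_2r_4=2$ and
$d(r_2+r_4)^2=7$, then $(r_4-r_2)^2=-d$. Writing $r_4-r_2=di^h$, we get
$r_2=-i^{3h}(\sqrt{-7}-1)/2$ and $r_4=di^h(\sqrt{-7}+1)/2$ for one choice of $\sqrt{-7}$.
If $dr_2r_4=1$ and $r_2^2+r_4^2=\pm1$, then $r_2^4\mp r_2^2+1=0$. So $r_2=i^{-h}\omega$ and $r_4=di^h\omega^2$,
with $\omega$ a primitive cube root of $1$.
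\end{remark}

As in \cite{PTV}, the case $q=3$ requires a pair of a different shape.

\begin{lemma}\label{su9}
$\SU_4(9)$ is generated by an admissible pair with $d=1$ and $k=6$.
\end{lemma}

\begin{proof}
Let $\xi\in\F_9$ satisfy $\xi^2=\xi+1$, so that $\xi+\xi^3=1$ and $\xi^4=-1$. Put
$$A=\begin{pmatrix}0&1\\1&1\end{pmatrix},\quad
S=\begin{pmatrix}\xi&\xi\\-\xi^3&\xi^3\end{pmatrix},\quad
x=\begin{pmatrix}A&A+\xi I\\A+\xi^3I&-A\end{pmatrix},\quad
y=\begin{pmatrix}I&0\\0&S\end{pmatrix}.$$
The matrix $x$ is hermitian of trace $0$, and $A^2=A+I$ gives $x^2=I$. The matrix $S$ is unitary and non-scalar, with
trace and determinant $1$. So $x,y$ is an admissible pair with $k=6$, lying in the group $\SU_4(9)$ of the
standard form. One finds $\Tr(z)=\xi^3$ and $\Tr(z^2)=-\xi$, and $\Tr(z^{-1})=\xi$ as $z$ is unitary.
Hence $z$ has characteristic polynomial
$$t^4-\xi^3t^3+t^2-\xi t+1 .$$
Neither $1$ nor $-1$ is a root. No two roots have product $-d\epsilon=1$, since that would give
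$\Tr(z)=\Tr(z^{-1})$. So $H$ is irreducible and primitive, by Lemmas \ref{irreducible} and \ref{primitive}.
As $\Tr(z)^2\notin\F_3$, Lemma \ref{field}(i) excludes type (b). Lemma \ref{six} excludes types (d) and (e).
\end{proof}

\begin{theorem}\label{su2}
$\SU_4(q^2)$ and $\PSU_4(q^2)$ are $(2,k)$-generated for every allowed $k$, provided that $(q,k)$ is not
$(2,3)$, $(3,3)$ or $(3,4)$.
\end{theorem}

\begin{proof}
For $q=3$ use Lemma \ref{su9}. Otherwise we look for $r=r_4$ satisfying Theorem \ref{su} with $d=1$.

Let $q=4$ or $q\ge7$. Then $\F_{q^2}^*$ has at least four elements of order $q+1$, so one of them,
say $\theta$, is different from $-\epsilon^{\pm1}$. The order of $\theta^2$ is at least $(q+1)/2$, so
$\F_p[\theta^2]$ has more than $q/2$ elements. It is therefore $\F_q$ or $\F_{q^2}$. The first would give
$\theta^4=1$, so $\F_p[\theta^2]=\F_{q^2}$. Hence each of the $q-1$ solutions of $r^{q-1}=\theta$ satisfies (i) and
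$\F_p[r^2]=\F_{q^2}$. For these solutions $r+r^q=(1+\theta)r$ and $r^{q+1}=\theta r^2$. So (ii) rules out at most two
of them, and at most one if $q$ is even. Conditions (iii) and (iv) together rule out at most two, and none if $q=4$.
Thus some solution remains.

For $q=2$ and $q=5$, let $r$ be a root of an irreducible polynomial $t^2-at+n$ over $\F_q$, with $a\ne0$. Then
$r^2\notin\F_q$ and $r^{q+1}=n$, while (i) and (ii) read $a^2\ne(2-s)n$ and $a^2\ne(2-s)^2$.
For $q=2$ and $k=4$, take $(a,n)=(1,1)$. For $q=5$, take $(a,n)=(1,1)$ if $s=-1$, $(a,n)=(1,2)$ if $s\in\{0,2\}$, and
$(a,n)=(2,3)$ if $s\in\{1,-2\}$. In each case (i)--(iv) hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the
Low-Dimensional Finite Classical Groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge University Press, 2013.

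\bibitem{Carter} R.~W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972), 1--59.

\bibitem{CD} M. Cazzola and L. Di Martino, $(2,3)$-generation of $\PSp(4,q)$, $q=p^n$, $p\ne2,3$,
\emph{Results Math.} 23 (1993), 221--232.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{LS} M.~W. Liebeck and A. Shalev, Classical groups, probabilistic methods, and the
$(2,3)$-generation problem, \emph{Ann. of Math.} 144 (1996), 77--125.

\bibitem{MT} P. Manolov and K. Tchakerian, $(2,3)$-generation of the groups $\PSL_4(2^m)$,
\emph{Annuaire Univ. Sofia Fac. Math. Inform.} 96 (2004), 101--104.

\bibitem{PTV} M.~A. Pellegrini, M.~C. Tamburini Bellani and M.~A. Vsemirnov, Uniform $(2,k)$-generation of the
4-dimensional classical groups, \emph{J. Algebra} 369 (2012), 322--350. Section numbers refer to arXiv:1101.2358.

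\bibitem{RV} D. Radchenko and F. Rodriguez Villegas, Goursat rigid local systems of rank four, arXiv:1803.08379.

\bibitem{TV} M.~C. Tamburini and S. Vassallo, $(2,3)$-generazione di $\SL(4,q)$ in caratteristica dispari e
problemi collegati, \emph{Boll. Un. Mat. Ital. B} (7) 8 (1994), 121--134.

\end{thebibliography}

\end{document}
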